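\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Algebraic Bergman kernels and egg domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smoothly bounded pseudoconvex domain in $\C^2$ has an algebraic Bergman kernel if and only if an algebraic biholomorphism maps it onto an egg domain $\{|z_1|^2+|z_2|^{2s}<1\}$, $s\in\Z_+$. This classification strengthens the inequality $r\le 2d$ of Ebenfelt, Xiao and Xu between the type $r$ of the boundary and the algebraic degree $d$ of the kernel. It implies that $r$ divides $2d$, and it determines the case of equality. We also prove the sharp inequality $r\le 2d$ for the D'Angelo type in every dimension. In particular, a smoothly bounded pseudoconvex domain in $\C^n$ with rational Bergman kernel is strongly pseudoconvex.
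\end{abstract}

\maketitle

\section{Introduction}

Closed formulas for the Bergman kernel are rare, and one expects the domains that admit them to be very special. Apart from the unit ball $\B^2$, the basic smoothly bounded examples in $\C^2$ are the egg domains
\[
E_s=\{|z_1|^2+|z_2|^{2s}<1\},\qquad s\in\Z_+ .
\]
With $\sigma=1-z_1\ov{z_1'}$, D'Angelo's formula \cite{DA78} for their kernels reads
\begin{equation}\label{egg}
K_{E_s}(z,z')=\sigma^{-2-\frac1s}\,D\bigl(z_2\ov{z_2'}\,\sigma^{-\frac1s}\bigr),\qquad
D(T)=\frac1{\pi^2s}\Bigl(\frac{s-1}{(1-T)^2}+\frac{2}{(1-T)^3}\Bigr).
\end{equation}
This is an algebraic function of degree $s$, and the maximal type of $\partial E_s$ is $2s$. Ebenfelt, Xiao and Xu found the following restrictions on an arbitrary domain with algebraic kernel.

\begin{thmA}[\cite{EXX1,EXX2}]
Let $G\subset\C^2$ be a smoothly bounded pseudoconvex domain whose Bergman kernel is algebraic of degree $d$. Then every boundary point has type at most $2d$. If $G$ is strongly pseudoconvex, then an algebraic biholomorphism maps $G$ onto $\B^2$.
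\end{thmA}

Ebenfelt, Ganguly and Xiao \cite{EGX} extended the type estimate to locally algebraic kernels on two-dimensional normal Stein spaces. These results do not say which weakly pseudoconvex domains have algebraic kernels, nor whether the estimate holds in higher dimensions. We answer the first question in $\C^2$ and the second in every dimension. We use the following terminology.

\begin{defn}
A holomorphic function $f$ on a domain in $\C^N$ is \emph{algebraic} if $P(x,f(x))\equiv0$ for some nonzero polynomial $P(x,Y)$. The least possible degree of $P$ in $Y$ is the \emph{algebraic degree} of $f$. A map is algebraic if its components are. We apply these terms to the Bergman kernel $K(x,x')$ as a function of $(x,\ov{x'})$. By polarization, this agrees with the definitions on the diagonal used in \cite{EXX2}.
\end{defn}

The \emph{type} of $\partial G=\{\rho=0\}$ at $\xi$ is D'Angelo's type $r(\xi)=\sup\ord(\rho\circ\varphi)/\ord(\varphi-\xi)$, where $\varphi$ runs over the nonconstant germs of holomorphic curves with $\varphi(0)=\xi$.

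Our main result shows that D'Angelo's examples are the only ones in $\C^2$.

\begin{thm}\label{main}
Let $G\subset\C^2$ be a smoothly bounded pseudoconvex domain. The Bergman kernel of $G$ is algebraic if and only if there is an algebraic biholomorphism $\Phi\colon G\to E_s$ for some $s\in\Z_+$.
\end{thm}

\begin{rmk}\label{rmktype}
The map $\Phi$ extends to a diffeomorphism of the closures \cite{BL}, so $2s$ is the maximal type of $\partial G$. When $s\ge2$, the weakly pseudoconvex points form a single circle, and all of them have type $2s$. In every case $G$ is contractible and has noncompact automorphism group.
\end{rmk}

The classification turns the inequality of Theorem A into a divisibility and identifies its extremal domains.

\begin{thm}\label{degree}
Let $G$ and $\Phi=(\Phi_1,\Phi_2)\colon G\to E_s$ be as in Theorem \ref{main}, and let $d$ be the algebraic degree of the Bergman kernel of $G$. Then:
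\begin{itemize}
\item[(a)] $r(\xi)$ divides $2d$ for every $\xi\in\partial G$.
\item[(b)] $\max_{\xi}r(\xi)=2d$ if and only if the proper map $(\Phi_1,\Phi_2^s)\colon G\to\B^2$ is rational.
\end{itemize}
\end{thm}

Our last result removes the restriction on the dimension from the type estimate.

\begin{thm}\label{higher}
Let $G\subset\C^n$, $n\ge2$, be a smoothly bounded pseudoconvex domain whose Bergman kernel is algebraic of degree $d$. Then $r(\xi)\le 2d$ for every $\xi\in\partial G$.
\end{thm}

\begin{rmk}
The bound is attained for all $n$ and $d$. Indeed, $\{|z'|^2+|z_n|^{2d}<1\}\subset\C^{n-1}\times\C$ has points of type $2d$, and its kernel on the diagonal is a rational function of $|z_n|^2$ and $(1-|z'|^2)^{1/d}$ \cite{DA78,DA94}. We do not obtain a classification for $n\ge3$.
\end{rmk}

A pseudoconvex point of type $2$ is strongly pseudoconvex, so the case $d=1$ gives:

\begin{cor}
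A smoothly bounded pseudoconvex domain in $\C^n$, $n\ge 2$, with rational Bergman kernel is strongly pseudoconvex.
\end{cor}

The proof of Theorem \ref{main} starts from a known strategy. As in \cite{EXX1}, the boundary is spherical at strongly pseudoconvex points. We continue a local map to the sphere as in \cite{NS}, and we pass to a boundary point where its branching is simplest. Hsiao, Huang and Li \cite{HHL} used such points in their work on the Cheng--Yau conjecture. At this point we express the reproducing property as a condition on a formal series, in the spirit of Kashiwara's microlocal description of the kernel \cite{Ka}. The main new step is that this condition has no algebraic solution unless the branch curve is a complex line. A comparison of field traces then identifies the domain.

Sections \ref{secmain} and \ref{secdegree} contain the proofs of Theorems \ref{main} and \ref{degree}. Section \ref{sechigher} proves Theorem \ref{higher} and does not use the classification.

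\section{Proof of Theorem \ref{main}}\label{secmain}

We begin with some facts valid in all dimensions $n\geq2$. Let $G$ be smoothly bounded and pseudoconvex, with algebraic Bergman kernel $K$. Then $\partial G$ is connected, real analytic and real algebraic \cite[Section 3]{EXX2}. Hence $\partial G$ has finite type and $\ov G$ has a basis of Stein neighborhoods \cite{DF}. The $\bar\partial$-Neumann operator is continuous on forms with coefficients in $C^\infty(\ov G)$ \cite{Ko}, and $K$ is smooth on $\ov G\times\ov G$ off the boundary diagonal \cite{Be86,Bo}.

We also use that derivatives and compositions of holomorphic algebraic functions are algebraic, and that an algebraic formal power series converges; see \cite[Chapter 5]{BER}.

\begin{lemma}\label{puiseux}
Let $f$ be holomorphic and algebraic of degree $d$ on a domain $U\subset\C^N$. Let $x(t)$ be a polynomial curve that lies in $U$ for small $t>0$. Then there is one integer $1\le e\le d$ such that, for every multi-index $a$, the function $(\partial^af)(x(t))$ is a convergent Laurent series in $t^{1/e}$ for small $t>0$.
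\end{lemma}

\begin{proof}
Each of these functions is algebraic in $t$, so it is given by an element of the field $\mathcal P$ of convergent Puiseux series. Let $P$ be the minimal polynomial of $f$. The series
\[
S=\sum_a(\partial^af)(x(t))\,X^a/a!\in\mathcal P[[X]]
\]
is a root of $P(x(t)+X,Y)$, a polynomial of degree $d$ in $Y$ over $\C[t,X]$. It has at most $d$ roots in the integral domain $\mathcal P[[X]]$, and the automorphism $t^\lambda\mapsto \exp(2\pi i\lambda)t^\lambda$ permutes them. So the $e$-th power of this automorphism fixes $S$ for some $e\le d$.
\end{proof}

For $f$ algebraic over a field $\mathbb K\supset\C$, let $\tr f\in\mathbb K$ be the mean of the roots of its minimal polynomial. This normalized trace is $\mathbb K$-linear and takes equal values on conjugate elements. If $\mathbb M$ is an algebraic extension of $\mathbb K$, then
\begin{equation}\label{kummer}
v^s\in\mathbb M,\quad v\notin\mathbb M,\quad f\in\mathbb M\qquad\Longrightarrow\qquad \tr(vf)=0,
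\end{equation}
because some conjugation over $\mathbb M$ multiplies $v$ by a root of unity other than $1$.

For the rest of this section $n=2$.

\begin{prop}\label{cover}
There are a finite group $\Pi\subset\operatorname{Aut}(\B^2)$, a connected unramified Galois covering $q\colon\widehat G\to G$ with group $\Pi$, and a $\Pi$-equivariant proper algebraic map $F\colon\widehat G\to\B^2$. The covering and the map extend holomorphically over a neighborhood of $\ov G$, and $1-|F|^2$ is a defining function of $\widehat G$.
\end{prop}

\begin{proof}
Let $p\in\partial G$ be strongly pseudoconvex. The logarithmic term in Fefferman's expansion vanishes to infinite order near $p$ \cite[Remark 3.3]{EXX2}. In $\C^2$ this implies that $\partial G$ is spherical near $p$ \cite{Gr}. A local biholomorphism $F_0$ taking $(\partial G,p)$ to the sphere is algebraic by Webster's theorem \cite{We}.

Shafikov \cite{Sh} proved that a holomorphic germ from a connected, essentially finite, real-analytic hypersurface in $\C^n$ to a compact strongly pseudoconvex real-algebraic hypersurface in $\C^n$ continues holomorphically along every path in the source. This applies to $F_0$. Each branch obtained at $p$ is nonconstant, hence locally biholomorphic \cite{Pi}, and hence of the form $\gamma\circ F_0$ with $\gamma\in\operatorname{Aut}(\B^2)$ \cite{Al}. These $\gamma$ form the monodromy group $\Pi$, which is finite because $F_0$ is algebraic. After conjugation we may assume $\Pi\subset U(2)$.

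The branches define a connected $\Pi$-covering of a tubular neighborhood $V$ of $\partial G$. By Hartogs' theorem for the symmetric functions of the branches, their graph extends to a $\Pi$-invariant analytic surface in $(G\cup V)\times\C^2$, finite over $G\cup V$. Its normalization is unramified over $V$, so the branch locus is compact. By purity this locus has pure dimension one, so it is empty. Let $\widehat G$ be the part over $G$ and let $F$ be the second projection. The maximum principle and the Hopf lemma give the remaining assertions.
\end{proof}

Put $\Omega_s=\{(u,w):w+\bar w>|u|^{2s}\}$. The algebraic map
\[
z_1=\frac{1-w}{1+w},\qquad z_2=\frac{2^{1/(2s)}u}{(1+w)^{1/s}}
\]
takes $\Omega_s$ biholomorphically onto $E_s$, and \eqref{egg} becomes
\begin{equation}\label{model}
K_{\Omega_s}\bigl((u,w),(u',w')\bigr)=\sigma^{-2-\frac1s}D\bigl(u\ov{u'}\sigma^{-\frac1s}\bigr),\qquad \sigma=w+\ov{w'} .
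\end{equation}
We set $C_s=D(0)>0$, and write $(z,w)$ for the coordinates on $\Omega_1$.

\begin{lemma}\label{normal}
Suppose that $G$ is not strongly pseudoconvex. Then there are $\xi\in\partial\widehat G$, an integer $s\ge2$, a projective identification of $\B^2$ with $\Omega_1$, and algebraic local coordinates $(u,w)$ centered at $\xi$, such that
\begin{equation}\label{normalform}
F=(z,w)=(u^s+c(w),\,w),\qquad \widehat G=\{w+\bar w>|u^s+c(w)|^2\}\quad\text{near }\xi .
\end{equation}
Here $c$ is algebraic, and one of the following holds:
\begin{itemize}
\item[(i)] $c(w)=\kappa w^2+O(w^3)$ with $\kappa\ne0$.
\item[(ii)] $c\equiv0$, and the orbit $\Pi\cdot0$ does not contain the boundary point at infinity. Moreover, each $\gamma\in\Pi$ with $\gamma(0)\in\{z=0\}$ preserves this line, and each $\gamma\in\Pi$ with $\gamma(0)=0$ fixes it pointwise.
\end{itemize}
\end{lemma}

\begin{proof}
A weakly pseudoconvex point $\xi_0\in\partial\widehat G$ is a critical point of $F$. Arrange that $F(\xi_0)=0\in\partial\Omega_1$. Since $\rho=w+\bar w-|z|^2$ pulls back to a defining function, $dw\neq0$ at $\xi_0$. In local coordinates $(v,w)$ the critical set is $\{z_v=0\}$. Let $Z$ be one of its branches at $\xi_0$.

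Along $Z$ we have $dz=z_w\,dw$. Thus $w$ is nonconstant on $Z$, for otherwise $Z$ would lie in the boundary. Also $z=O(|w|)$ on $Z$. So $\rho|_Z=2\Real w+O(|w|^2)$ changes sign on every small circle around $\xi_0$, and $Z$ contains boundary points $\xi\ne\xi_0$ arbitrarily close to $\xi_0$.

Near such a point $Z$ is a graph $v=v(w)$, and $z_v$ is $(v-v(w))^{s-1}$ times a unit, for some $s\ge2$. Hence $F(Z)$ is a graph $z=c(w)$, and $z-c(w)$ pulls back to $(v-v(w))^s$ times a unit. The slope $c'=z_w$ is bounded, so $F(Z)$ is transversal to the sphere. In particular, $Z$ meets the boundary in a real arc through $\xi$, and we may move $\xi$ along this arc.

If $F(Z)$ is not part of a line, choose $\xi$ so that $F(\xi)$ is not an inflection point. If it is part of a line, choose $\xi$ so that $F(\xi)$ satisfies the last two conditions in (ii); this excludes finitely many points. Now choose a new identification with $\Omega_1$ that takes $F(\xi)$ to $0$ and the tangent line of $F(Z)$ to $\{z=0\}$. Any other point of the sphere on that line can be sent to infinity, so we can avoid the orbit of $F(\xi)$. In the new coordinates $F(Z)=\{z=c(w)\}$ with $c=O(w^2)$, and we put $u=(z-c(w))^{1/s}$.
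\end{proof}

Fix $\xi$ as in Lemma \ref{normal}, and identify $\widehat G$ with $G$ near $\xi$. In local formulas, $K$ now denotes the coefficient of the Bergman kernel form of $G$ in the coordinates $(u,w)$. On $\ov G$ near $\xi$ we have $\Real w\ge0$ and $|u|^{2s}\le C|w|$. Put
\[
k(u,w)=K\bigl((u,w),(0,0)\bigr).
\]
This function is algebraic. To see this, restrict the equation $P(x,\ov{x'},K)=0$ to a generic inward ray $x'=x'(t)$ from $\xi$, cancel the largest possible power of $t$, and let $t\to0$.

We need two known results on finite type domains in $\C^2$. The first is the estimate of McNeal \cite{Mc} and Nagel--Rosay--Stein--Wainger \cite{NRSW}. It bounds a derivative of $K(x,x')$ of complex tangential order $a$ and normal order $b$ by $C\delta^{-2-b}\tau(x',\delta)^{-2-a}$. Here $\delta$ is the sum of the boundary distances of $x,x'$ and their nonisotropic distance, and $\tau(x',\delta)$ is the tangential radius of the nonisotropic bidisc of normal radius $\delta$. For $x=(u,w)\in G$ near $\xi$ and $x'=(0,\eta)$ with small $\eta\ge0$, \eqref{normalform} gives $\delta\approx|w|+\eta$ and $\tau\approx\delta^{1/(2s)}$. Hence, for all $a,b,b'\geq 0$,
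\begin{equation}\label{estimate}
\bigl|\partial_u^a\partial_w^b\partial_\eta^{b'}K\bigl((u,w),(0,\eta)\bigr)\bigr|\le C_{abb'}\,|w|^{-2-\frac1s-\frac a{2s}-b-b'} .
\end{equation}

The second is the theorem of Boas, Straube and Yu \cite{BSY}. At an $h$-extendible point, and so at any point of finite type in $\C^2$, the kernel on the diagonal is asymptotic in nontangential cones to the kernel of the local model. The model here is $\Omega_s$. By Montel's theorem and polarization,
\[
\eps^{2+\frac1s}K\bigl((0,\eps w),(0,\eps w')\bigr)\to C_s(w+\ov{w'})^{-2-\frac1s}\qquad(\Real w,\ \Real w'>0)
\]
as $\eps\to0^+$. The case $b'=1$ of \eqref{estimate} allows us to let $w'\to0^+$, so
\begin{equation}\label{leading}
\eps^{2+\frac1s}k(0,\eps)\to C_s .
\end{equation}

By Lemma \ref{puiseux} and \eqref{estimate}, the Taylor series of $k$ in $u$ along the ray $u=0$, $w>0$ has the form
\[
\hat k=\sum b_{n,\beta}\,u^nw^\beta,\qquad n\ge0,\quad\beta\in\tfrac1e\Z,\quad \frac n{2s}+\beta\ge-2-\frac1s ,
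\]
where we may take $e$ divisible by $s$. Put
\[
\alpha=\frac1s-1\in(-1,0),\qquad h=u^s .
\]
Average $w^\alpha\hat k$ over the substitutions that multiply $u$ by an $s$-th root of unity and $w^{1/e}$ by an $e$-th root of unity. The result is
\begin{equation}\label{defB}
B(h,w)=\sum_{n\ge0,\ n+2j\ge-6}b_{sn,\,j-\alpha}\,h^nw^j\qquad(n,j\in\Z).
\end{equation}
It is algebraic over $\C(h,w)$. By \eqref{leading}, the coefficient of $w^{-3}$ is $C_s$.

Let $\cB$ be the integral domain of series $\sum_{i,j\in\Z}y_{ij}z^iw^j$ that have, for each $m$, only finitely many nonzero terms with $i+j\le m$. The substitution $z\mapsto z-c(w)$ is an automorphism of $\cB$. Hence
\[
y=\bigl(1-c(w)/z\bigr)^\alpha B\bigl(z-c(w),w\bigr)
\]
belongs to $\cB$ and is algebraic over $\C(z,w)$. Set
\[
\mu(a,\beta)=\frac{\Gamma(a+1)}{\Gamma(-\beta)\,\Gamma(a+\beta+3)},
\]
and define a formal analogue of the Radon transform on $\cB$, term by term, by
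\begin{equation}\label{defR}
\cR(z^iw^j)=\mu(\alpha+i,j-\alpha)\,\zeta^{-\alpha-i-1}t^{i+j+2}
=\frac{\Gamma(\alpha+i+1)}{\Gamma(\alpha-j)}\,\zeta^{-\alpha-i-1}\frac{t^{i+j+2}}{\Gamma(i+j+3)} .
\end{equation}
The right side is nonzero exactly when $i+j\ge-2$. Thus $\cR$ takes values in $\zeta^{-\alpha}\C[\zeta,\zeta^{-1}][[t]]$. Finally, let
\[
\cO=\C[\zeta][[t]],\qquad \bar c(t)=\ov{c(\bar t)},\qquad \Delta=\zeta-\bar c(t),\qquad \Delta^b=\zeta^b\bigl(1-\bar c(t)/\zeta\bigr)^b .
\]
The reproducing property takes the following form.

\begin{prop}\label{reproducing}
$\cR y\in\Delta^{-\alpha}\cO$.
\end{prop}

\begin{proof}
Let $\psi(w)=\exp(-w^{1/2}-w^{-1/2})$. It is positive on $(0,\infty)$. On the closed right half-plane, $\psi$ and its derivatives decay faster than any power at $0$ and at $\infty$. Fix an integer $l\ge0$ and a cutoff function $\chi$ supported in the coordinate patch and equal to $1$ near $\xi$. Put
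\[
I(\eps)=\int_G k\,\ov{f_\eps}\;dV(u,w),\qquad f_\eps=\chi\,u^{sl}\psi(w/\eps).
\]

\textbf{Claim 1.} $I(\eps)=O(\eps^M)$ for every $M$.

\textbf{Proof of Claim 1.} The form $f_\eps\,du\wedge dw$ is smooth on $\ov G$ and vanishes to infinite order at $\xi$. Its $\bar\partial$ is $O(\eps^M)$ in every $C^m(\ov G)$ norm. By the regularity of the $\bar\partial$-Neumann operator, it differs from its Bergman projection by $O(\eps^M)$, uniformly on $\ov G$. Evaluate the projection at $(0,\eta)$ and let $\eta\to0$. By \eqref{estimate} and dominated convergence, the limit is $\ov{I(\eps)}$. \qed

\smallskip
To expand $I(\eps)$, consider the dilated function $k_\eps(u,w)=\eps^{2+1/s}k(\eps^{1/(2s)}u,\eps w)$. It is defined on the dilated patch
\[
G_\eps=\{w+\bar w>|u^s+c_\eps(w)|^2\},\qquad c_\eps(w)=\eps^{-1/2}c(\eps w)=O(\eps^{3/2}).
\]

\textbf{Claim 2.} Let $p\in\ov{\Omega_s}\setminus\{0\}$. For some integer $e'$, the function $k_\eps(u,w)$ near $p$ is the restriction of a holomorphic function of $(\eps^{1/e'},u,w)$ defined near $(0,p)$.

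\textbf{Proof of Claim 2.} The point $p_\eps=p+(0,\eps)$ lies in $G_\eps$ for small $\eps$. Apply Lemma \ref{puiseux} with $\eps=t^{2s}$. It shows that all Taylor coefficients of $k_\eps$ at $p_\eps$ are Laurent series in a single root $\eps^{1/e'}$. They are bounded by \eqref{estimate}, since $w(p)\ne0$. So the Taylor series is a formal power series in $\eps^{1/e'}$ and $(u,w)-p_\eps$. It is algebraic, hence convergent. By the identity theorem its sum equals $k_\eps$ on $G_\eps$ near $p$. \qed

\smallskip
Insert in $I(\eps)$ a dyadic partition of unity $\sum_{j\in\Z}\phi(2^{-j}w/\eps)=1$, with $\phi$ supported in $\frac12<|w|<2$, and put $\eps_j=2^j\eps$. The pieces with $\eps_j$ larger than a fixed small constant contribute $O(\eps^M)$ for every $M$. Each other piece is a fixed power of $\eps_j$ times
\[
\int_{G_{\eps_j}}k_{\eps_j}\,\bar u^{sl}\,\phi_j(w)\,dV,\qquad \phi_j(w)=\phi(w)\ov{\psi(2^jw)} .
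\]
By Claim 2 and compactness, for fixed $\phi_j$ this integral is a smooth function of a fixed root of $\eps_j$, up to $\eps_j=0$. Its Taylor coefficients and remainders are each bounded in terms of finitely many derivatives of $\phi_j$. These derivatives are $O(2^{-M|j|})$ for every $M$, so the expansions can be summed over $j$.

Thus $I(\eps)$ has an asymptotic expansion, obtained by expanding $k$ into weighted homogeneous terms and the characteristic function of $G$ in powers of $c(w)$ and $\ov{c(w)}$. Write $\mathbf 1$ for the characteristic function of $\{w+\bar w>|h|^2\}$. Then
\begin{equation}\label{expansion}
I(\eps)\sim\sum_{n,\beta,r,r'}\frac{b_{sn,\beta}}{s\,r!\,r'!}\int |h|^{2\alpha}h^n\bar h^{l}\,w^\beta c(w)^r\,\ov{c(w)^{r'}\psi(w/\eps)}\;\partial_h^r\partial_{\bar h}^{r'}\mathbf 1\;dV(h,w),
\end{equation}
where $n=l+r-r'\geq0$. Indeed, the slices $w=\text{const}$ of $\Omega_s$ are discs centered at $0$, so integration in $\arg u$ retains only the monomial $u^{s(l+r-r')}$ of each homogeneous term of $k$. The substitution $h=u^s$ then produces the factor $|h|^{2\alpha}/s$.

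To evaluate the terms we use, for $\Real a>-1$ and integers $m\geq0$,
\begin{equation}\label{beta}
\int_{w+\bar w>|h|^2}|h|^{2a}w^\beta\,\ov{w^m\psi(w/\eps)}\,dV=\pi^2\mu(a,\beta)\int_0^\infty t^{a+\beta+2+m}\psi(t/\eps)\,dt .
\end{equation}
To verify this, integrate first in $h$, which gives $\pi(w+\bar w)^{a+1}/(a+1)$. Then use polar coordinates in $w$, rotate each ray to the positive axis, and apply Cauchy's beta integral
\[
\int_{-\pi/2}^{\pi/2}(2\cos\vartheta)^{a+1}e^{i(a+2\beta+3)\vartheta}\,d\vartheta=\frac{\pi\,\Gamma(a+2)}{\Gamma(a+\beta+3)\,\Gamma(-\beta)} .
\]

Expand $c(w)$ in powers of $w$ in \eqref{expansion}. In each term the $w$-integral is a Schwartz function of $h$. So the term is holomorphic in the exponent $\alpha$ for $\Real\alpha>-1$. For large $\Real\alpha$ we may integrate by parts in $h$ and $\bar h$. Together with $1/(r!\,r'!)$, this replaces $|h|^{2\alpha}h^n\bar h^l$ by
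\[
(-1)^{r+r'}\binom{\alpha+n}{r}\binom{\alpha+l}{r'}|h|^{2a},\qquad a=\alpha+n-r=\alpha+l-r',
\]
and \eqref{beta} applies. By analytic continuation, the resulting formula holds at the noninteger value $\alpha=\frac1s-1$.

The binomial factors are those in the expansions of $(z-c(w))^{\alpha+n}$ and $\Delta^{\alpha+l}$. A term gives an integer power of $\eps$ exactly when $\beta\in-\alpha+\Z$. Therefore the part of \eqref{expansion} with integer powers of $\eps$ is
\[
\frac{\pi^2}s\int_0^\infty\Res_\zeta\bigl(\Delta^{\alpha+l}\,\cR y\bigr)\,\psi(t/\eps)\,dt .
\]
Here $\Res_\zeta$ is the coefficient of $\zeta^{-1}$, and the power series in $t$ is integrated term by term. Since $\int_0^\infty t^m\psi(t/\eps)\,dt$ is a positive multiple of $\eps^{m+1}$, Claim 1 gives $\Res_\zeta(\Delta^{\alpha+l}\cR y)=0$ for all $l\ge0$. Each $\zeta^l$ is a $\C[[t]]$-linear combination of $1,\Delta,\dots,\Delta^l$. Hence $\Delta^\alpha\cR y$ contains no negative powers of $\zeta$.
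\end{proof}

We now combine this relation with the algebraicity of $y$.

\begin{prop}\label{line}
Case {\rm(i)} of Lemma \ref{normal} does not occur.
\end{prop}

\begin{proof}
Suppose that $\kappa\ne0$. Then $y$ is not a rational function. Indeed, if $y=p_1/p_2$ with polynomials $p_1,p_2$, then
\[
p_1^s\,h^{s-1}=p_2^s\,z^{s-1}B^s\quad\text{in }\C((w))[[h]],
\]
where $z=h+c(w)$ is a unit. As $B\neq0$, the orders in $h$ of the two sides differ modulo $s$, which is impossible.

Since $c$ is algebraic, there is a nonzero homogeneous polynomial $Q$ in three variables, of degree $N$ say, with $Q(\bar c\,',1,\bar c-t\bar c\,')\equiv0$. Let $y_1$ be the series obtained from $Q(1,z,w)\,y$ by deleting the finitely many terms with $i+j<N-2$. Then $y_1$ is algebraic, and it is nonzero because $y$ is not rational. The operator $\partial_t^N\cR$ kills the deleted monomials. It takes the other monomials to nonzero multiples of distinct monomials.

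\smallskip
\textbf{Claim 3.} $\partial_t^N\cR y_1=\Delta^{1-\alpha-N}H$ for some nonzero $H\in\cO$.

\textbf{Proof of Claim 3.} Let $\mathcal E=t\partial_t+\zeta\partial_\zeta$. From \eqref{defR}, for every $g\in\cB$,
\[
\partial_t\cR(zg)=-\partial_\zeta\cR g,\qquad \partial_t\cR(wg)=-\mathcal E\,\cR g .
\]
Hence $\partial_t^N\cR y_1=L\,\cR y$, where $L$ is a differential operator of order at most $N$ with polynomial coefficients and principal part $Q(\partial_t,-\partial_\zeta,-\mathcal E)$. By Proposition \ref{reproducing}, $\Delta^{\alpha+N}L\,\cR y$ lies in $\cO$. Modulo $\Delta$, it is a multiple of
\[
Q(\partial_t\Delta,-\partial_\zeta\Delta,-\mathcal E\Delta)\equiv(-1)^NQ(\bar c\,',1,\bar c-t\bar c\,')=0 .
\]
Finally, $H\neq0$ because $y_1\neq0$. \qed

\smallskip
Give $\zeta$ weight $2$ and $t$ weight $1$, and put $\Delta_0=\zeta-\bar\kappa t^2$. The part of lowest weight of $\partial_t^N\cR y_1$ is
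\[
\Psi=\Delta_0^{1-\alpha-N}H_0,
\]
where $H_0\ne0$ is a linear combination of the polynomials $\Delta_0^l\,t^n$ with $l,n\ge0$ and $2l+n$ fixed. The monomial $\partial_t^N\cR(z^iw^j)$ has weight $j-i-2\alpha-N$. So $j-i$ attains a minimum $\nu$ on the support of $y_1$.

In the variables $X=-4\bar\kappa zw$ and $w$, we therefore have
\[
y_1=w^\nu f(X)+O(w^{\nu+1})\in\C((X))((w)),\qquad \partial_t^N\cR\bigl(w^\nu f(X)\bigr)=\Psi .
\]
The series $f$ is algebraic over $\C(X)$. To see this, take a polynomial equation for $w^{-\nu}y_1$ over $\C[X,w]$ that is not divisible by $w$, and set $w=0$.

We can compute $f$. For $b=1-\alpha-N+l$,
\[
\Delta_0^b\,t^n=\sum_{r\ge0}\frac{\Gamma(r-b)}{\Gamma(-b)\,r!}\,\bar\kappa^r\zeta^{b-r}t^{n+2r}.
\]
The $r$-th term comes from $z^iw^j$ with $i=r+N-l-2$ and $j=r+n+l$. For these values, $\Gamma(\alpha+i+1)=\Gamma(r-b)$ and $\Gamma(\alpha-j)=(-1)^j\Gamma(\alpha)/(1-\alpha)_j$, where $(a)_j=\Gamma(a+j)/\Gamma(a)$. By \eqref{defR}, $\Delta_0^bt^n$ is the image under $\partial_t^N\cR$ of a constant multiple of
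\begin{equation}\label{preimage}
z^{N-l-2}w^{n+l}\sum_{r\ge0}\frac{(n+2r)!}{4^r\,r!\,(1-\alpha)_{n+l+r}}\,X^r .
\end{equation}
We have $(n+2r)!/(4^rr!)=(\frac12)_r(2r+1)\cdots(2r+n)$. So the coefficients in \eqref{preimage} are $O(r^{\alpha-l-1/2})$. In particular, \emph{the coefficients of $f$ tend to zero}.

Let $b_0=1-\alpha+\max(n+l)$, which is not an integer, and let $\theta=X\,d/dX$. By \eqref{preimage}, $f$ is a finite linear combination of series $X^a\theta^mf_0$ with $a\in\Z$ and $m\geq 0$, where
\begin{equation}\label{ode}
f_0=\sum_{r\ge0}\frac{(\frac12)_r}{(b_0)_r}X^r,\qquad (1-X)\,\theta f_0+\bigl(b_0-1-\tfrac12X\bigr)f_0=b_0-1 .
\end{equation}
Thus $f=A_1f_0+A_2$ with $A_1,A_2$ in the ring $\mathcal A=\C[X,X^{-1},(1-X)^{-1}]$.

\smallskip
\textbf{Claim 4.} $f\in\mathcal A$.

\textbf{Proof of Claim 4.} We may assume $A_1\ne0$. Then $f_0$ is algebraic, and its normalized trace to $\C(X)$ is a rational solution of the equation in \eqref{ode}. The difference $f_0-\tr f_0$ is a Laurent series solving the homogeneous equation. If it were nonzero, its order would be $1-b_0\notin\Z$. So $f_0$ is rational. By \eqref{ode}, its only possible finite pole is $X=1$. \qed

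\smallskip
For large $r$, the coefficient of $X^r$ in an element of $\mathcal A$ is a polynomial in $r$. The coefficients of $f$ tend to zero, so $f$ is a Laurent polynomial. Then $\Psi$ has only finitely many terms, and $(1-\bar\kappa t^2/\zeta)^{-\alpha}$ is a rational function. This contradicts $\kappa\neq0$ and $\alpha\notin\Z$.
\end{proof}

It remains to treat the case in which the branch curve is a line.

\begin{proof}[Proof of Theorem \ref{main}]
The ``if'' part follows from \eqref{egg} and the transformation law of the kernel. Conversely, let $K$ be algebraic. By Theorem A we may assume that $G$ is not strongly pseudoconvex. By Proposition \ref{line} we are in case (ii) of Lemma \ref{normal}. So $z=u^s$, $\Delta=\zeta$ and $y=B(z,w)$.

Every monomial $z^iw^j$ of $B$ has $i\ge0$. Proposition \ref{reproducing} and \eqref{defR} therefore force $i+j\le-3$. Since also $i+2j\ge-6$, we get $B=C_sw^{-3}$. From now on $\tr$ is the normalized trace to $\C(z,w)$. As $B$ is an average of conjugates of $w^\alpha\hat k$, we obtain
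\begin{equation}\label{trace}
\tr\bigl(w^{1/s}k\bigr)=C_sw^{-2}.
\end{equation}

The functions $z$, $w$ and $w^{1/s}$ are holomorphic on all of $\widehat G$, since $\Real w>0$ there. The form $k\,du\wedge dw$ extends to a $\Pi$-invariant holomorphic form $\Theta$ on $\widehat G$, namely the pullback by $q$ of the Bergman kernel form with second point $q(\xi)$.

\smallskip
\textbf{Claim 5.} The function $u$ extends holomorphically to $\widehat G$.

\textbf{Proof of Claim 5.} The function $g=\Theta/(dz\wedge dw)$ is meromorphic on $\widehat G$, and near $\xi$ we have $w^{1/s}k=szw^{1/s}g\cdot u^{-1}$. By \eqref{kummer} and \eqref{trace}, $u$ belongs to the field $\C(z,w^{1/s},g)$. So $u$ is meromorphic on $\widehat G$, and it is holomorphic because $u^s=z$. \qed

\smallskip
Thus $\Phi=(u,w)\colon\widehat G\to\Omega_s$ is a proper algebraic map, of some degree $m$. Also $k=\Theta/(du\wedge dw)$ is meromorphic on $\widehat G$.

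\smallskip
\textbf{Claim 6.} If $\gamma\in\Pi$ is not the identity, then $w(\gamma\xi)\ne0$.

\textbf{Proof of Claim 6.} If $w(\gamma\xi)=0$, then $\gamma(0)=0$. By (ii), $\gamma$ fixes $\{z=0\}$ pointwise, so it is a rotation in $z$. Hence $w\circ\gamma=w$ and $u\circ\gamma=\lambda u$ for a constant $\lambda$. The invariance of $\Theta$ gives $k\circ\gamma=\lambda^{-1}k$. Pullback by $\gamma$ preserves $\C(z,w)$, and so it commutes with $\tr$. Applying it to \eqref{trace} gives $\lambda=1$, so $\gamma$ is the identity. \qed

\smallskip
The map $\Phi$ extends holomorphically to each point $\gamma\xi$. This is clear if $z(\gamma\xi)\ne0$. Otherwise (ii) shows that $z\circ\gamma$ is $z$ times a unit near $\xi$, and so $u\circ\gamma$ is $u$ times a unit. Let $J_\gamma$ be the Jacobian of $\Phi\circ\gamma$ in the coordinates $(u,w)$ near $\xi$.

We use Bell's transformation rule \cite{Be82}. Pullback and pushforward of square integrable holomorphic $2$-forms by a finite proper map are adjoint. So the adjoint of $\Phi_*q^*$ is $q_*\Phi^*$, which takes $\varphi\,du\wedge dw$ to the form with coefficient $\sum_\gamma J_\gamma\cdot(\varphi\circ\Phi\circ\gamma)$ near $\xi$. By the reproducing property,
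\[
\Phi_*q^*K(\cdot,x')=\sum_{\gamma\in\Pi}\ov{J_\gamma(x')}\,K_{\Omega_s}\bigl(\cdot,\Phi(\gamma x')\bigr)
\]
as forms in the first variable, for $x'$ near $\xi$. Let $x'\to\xi$ and multiply by $w^{1/s}$. If $\iota_1,\dots,\iota_m$ are the local inverses of $\Phi$, we obtain
\begin{equation}\label{bell}
\sum_{j=1}^m\bigl(w^{1/s}k\bigr)\circ\iota_j=\sum_{\gamma\in\Pi}\ov{J_\gamma(\xi)}\;w^{1/s}K_{\Omega_s}\bigl((u,w),\Phi(\gamma\xi)\bigr).
\end{equation}

Now take traces. Since $\widehat G$ is connected, each term on the left has the same minimal polynomial over $\C(z,w)$ as $w^{1/s}k$. So the left side has trace $mC_sw^{-2}$. On the right, the identity contributes $C_sw^{-2}$ by \eqref{model}. For any other $\gamma$, the kernel in \eqref{bell} belongs to the field $\C\bigl(u,(w+\ov{w(\gamma\xi)})^{1/s}\bigr)$. By Claim 6 this field does not contain $w^{1/s}$, so the term has trace zero by \eqref{kummer}. Therefore $m=1$.

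Thus $\Phi$ is biholomorphic, and $\widehat G$ is contractible. A nontrivial finite group cannot act freely on a contractible manifold, so $\Pi$ is trivial and $\widehat G=G$. Composing $\Phi$ with the algebraic biholomorphism $\Omega_s\to E_s$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{degree}}\label{secdegree}

By Remark \ref{rmktype}, the only types that occur are $2$ and $2s$. So we must show that $s$ divides $d$, and that $d=s$ exactly when $F=(\Phi_1,\Phi_2^s)$ is rational.

\begin{proof}[Proof of Theorem \ref{degree}]
Let $J_\Phi$ and $J_F$ denote the Jacobians, and let $\sigma=1-\Phi_1(x)\ov{\Phi_1(x')}$. By \eqref{egg},
\[
K=A\cdot T\,D(T),\qquad T=\Phi_2(x)\ov{\Phi_2(x')}\,\sigma^{-1/s},\qquad A=\frac{J_\Phi(x)\ov{J_\Phi(x')}}{\sigma^2\,\Phi_2(x)\ov{\Phi_2(x')}} .
\]
Let $\mathbb F$ be the compositum of the algebraic closures of $\C(x)$ and $\C(\ov{x'})$. It is a Galois extension of $\C(x,\ov{x'})$ containing $A$ and $T^s$. It is a union of function fields of products of two surfaces, and on each such product on which $\sigma$ is defined, $\sigma$ vanishes to first order along some divisor. Hence $\sigma^{1/s}$, and so $T$, has degree $s$ over $\mathbb F$.

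The conjugates of $K$ over $\mathbb F$ are $A\,\omega T\,D(\omega T)$ with $\omega^s=1$. They are distinct, because the rational functions $\omega T\,D(\omega T)$ have different poles. Over a Galois extension, an irreducible polynomial splits into factors of equal degree. So $s$ divides $d$, which proves (a).

If $F$ is rational, then so are $T^s$ and $A$, since $J_\Phi/\Phi_2=J_F/(s\Phi_2^s)$. Then $K\in\C(x,\ov{x'},T)$, and $d=s$.

Conversely, suppose that $d=s$. Then the $s$ functions above are all the conjugates of $K$ over $\C(x,\ov{x'})$, so their sum is rational. From $T\,D(T)=(\pi^2s)^{-1}\sum_{n\ge1}n(n+s)T^n$, this sum equals
\[
\frac{2s^2A\,T^s}{\pi^2(1-T^s)^3}=\frac{2\,J_F(x)\ov{J_F(x')}}{\pi^2\bigl(1-\langle F(x),F(x')\rangle\bigr)^3}.
\]
Take logarithmic derivatives in $\ov{x'}$ at a generic fixed point $x'$. We find that
\[
\frac{\langle F(x),\partial_jF(x')\rangle}{1-\langle F(x),F(x')\rangle},\qquad j=1,2,
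\]
are rational in $x$. They are the components of an invertible projective transformation of $F(x)$, so $F$ is rational. This proves (b).
\end{proof}

\section{Generalization to higher dimensions}\label{sechigher}

In \cite{EXX2} the type is read off from the growth exponent of $K$, using the two-dimensional expansion of Hsiao and Savale. For $n\ge3$ this exponent can be an integer at a weakly pseudoconvex point. For example, it equals $3$ at the point $(1,0,0)$ of $\{|z_1|^2+(|z_2|^2+|z_3|^2)^2<1\}$. We use all the derivatives of $K$ instead.

Let $G\subset\C^n$ be as in Theorem \ref{higher}. Fix $\xi\in\partial G$ with inner unit normal $\nu$, and put $p=p_\delta=\xi+\delta\nu$. By Lemma \ref{puiseux}, there is an integer $e\le d$ such that all derivatives of $K$ at $(p_\delta,p_\delta)$ are convergent Laurent series in $\delta^{1/e}$.

Fix $N\ge1$ and let $V=\C[X_1,\dots,X_n]/(X_1,\dots,X_n)^{N+1}$. Give $V$ the Hermitian norm
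\[
\|v\|_\delta=\min\bigl\{\|f\|_{L^2(G)}: f\text{ holomorphic on }G,\ f(p_\delta+X)=v(X)+O(|X|^{N+1})\bigr\}.
\]
Let $M_j\colon V\to V$ be multiplication by $X_j$, and let $\|M_j\|_\delta$ be its operator norm.

\begin{lemma}\label{jets}
$\|M_j\|_\delta=O(\delta^{1/(2e)})$ as $\delta\to0^+$, with a constant depending on $N$.
\end{lemma}

\begin{proof}
In the monomial basis, the matrix of $\|\cdot\|_\delta^2$ is, up to transposition, the inverse of
\[
\bigl(\partial_x^a\bar\partial_{x'}^bK(p,p)/(a!\,b!)\bigr)_{|a|,|b|\le N}.
\]
So the square of the Hilbert--Schmidt norm of $M_j$ is a Laurent series in $\delta^{1/e}$. It therefore suffices to show that $\|M_j\|_\delta\to0$.

We first note that there are functions $g$, holomorphic near $\ov G$, with $g(\xi)=1$ and $\|g\|_{L^2(G)}$ arbitrarily small. Consider the complex line $\{\xi+\lambda\nu:\lambda\in\C\}$. For small $\eta>0$, its disc $|\lambda+\eta|\le\eta/2$ misses $\ov G$. It therefore misses some Stein neighborhood $G'$ of $\ov G$, contained in a fixed ball. The function $\eta^2/(\lambda+\eta)^2$ equals $1$ at $\xi$, and has $L^2$ norm $O(\eta)$ on the intersection of the line with $G'$. The Ohsawa--Takegoshi theorem \cite{OT} extends it to $G'$ with norm $O(\eta)$.

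The minimizer for a unit vector $v\in V$ has the form
\[
f=\sum_{|b|\le N}a_b\,\bar\partial_{x'}^bK(\cdot,p),\qquad\|f\|_{L^2(G)}=1 .
\]
Hence $|\sum\bar a_b\,\partial^bg(p)|\le\|g\|_{L^2(G)}$ for all holomorphic $g$. We claim that $a=(a_b)\to0$ as $\delta\to0$, uniformly in $v$. If not, divide by $|a|$ and pass to a limit along a sequence. This gives $a^0\ne0$ such that
\[
\Bigl|\sum\ov{a^0_b}\,\partial^bg(\xi)\Bigr|\le C\|g\|_{L^2(G)}
\]
for all $g$ holomorphic near $\ov G$. Choose $b$ of maximal length with $a^0_b\ne0$, and replace $g$ by $(x-\xi)^bg$. We obtain $|g(\xi)|\le C'\|g\|_{L^2(G)}$, contrary to the previous paragraph.

Since $K$ is smooth off the boundary diagonal, it follows that $f\to0$ uniformly outside each neighborhood of $\xi$. Hence $\|M_jv\|_\delta\le\|(x_j-p_j)f\|_{L^2(G)}\to0$, uniformly in $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Let $G=\{\rho>0\}$, and let $\varphi$ be a nonconstant germ of a holomorphic curve with $\varphi(0)=\xi$. Put $m=\ord(\varphi-\xi)$ and $\ell=\ord(\rho\circ\varphi)$, which is finite. We must show that $\ell/m\le2d$. Choose $j$ with $\varphi_j(t)-\xi_j=at^m+O(t^{m+1})$ and $a\ne0$.

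For small $t$ and $\delta$ we have $\rho(\varphi(t)+\delta\nu)\ge c_0\delta-C|t|^\ell$ with $c_0>0$. So there is $c>0$ such that, for $|t|\le c\,\delta^{1/\ell}$, the point $\varphi(t)+\delta\nu$ lies in $G$ at distance at least $c\,\delta$ from the boundary.

Let $f$ be the minimizer for $X_j^N=M_j^N1\in V$. Since $\|1\|_\delta^2\le\operatorname{vol}(G)$, Lemma \ref{jets} gives $\|f\|_{L^2(G)}\le C_N\delta^{N/(2e)}$. By the mean value inequality,
\[
|f(\varphi(t)+\delta\nu)|\le C_N'\,\delta^{\frac N{2e}-n}\qquad\text{for }|t|\le c\,\delta^{1/\ell}.
\]
On the other hand, $f(\varphi(t)+\delta\nu)=a^Nt^{mN}+O(t^{mN+1})$. Cauchy's estimate gives
\[
|a|^N\bigl(c\,\delta^{1/\ell}\bigr)^{mN}\le C_N'\,\delta^{\frac N{2e}-n}.
\]
Letting $\delta\to0$, we obtain $m/\ell\ge1/(2e)-n/N$. The integer $e$ does not depend on $N$. Letting $N\to\infty$ therefore yields $\ell/m\le2e\le2d$.
\end{proof}

\end{document}
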